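\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{case}{Case}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Missing connected partitions and $e$-positive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for each $L$, only finitely many trees with $L$ leaves and a vertex of degree at least four can be $e$-positive. Dahlberg, She, and van Willigenburg conjectured that there are none. Our tool is a local form of Wolfgang's criterion, which applies to trees that have a connected partition of every type. We also prove that the types missing from a graph can be prescribed arbitrarily, up to complementation in a rectangle. It follows that deciding whether a graph has a connected partition of every type is $\Pi_2^p$-complete, which refutes a conjecture of Barth and Fournier unless $\mathsf{NP}=\mathsf{coNP}$.
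\end{abstract}

\maketitle

\section{Introduction}

Can a given network be divided into connected pieces of given sizes? This question is $\mathsf{NP}$-complete even when every piece has three vertices \cite{DF}. Graphs for which the answer is always yes have been studied in computer science, where they are called \emph{arbitrarily partitionable} or \emph{decomposable} \cite{BBP,BF,BL,BKW}, and in algebraic combinatorics \cite{DSW,Li,Tom,Zheng}.

For a graph $G$ with $n$ vertices and an integer partition $\lambda\vdash n$, a \emph{connected partition of type $\lambda$} divides the vertices into connected sets whose sizes are the parts of $\lambda$. If there is none, then the type $\lambda$ is \emph{missing}. The link with algebra is Stanley's \emph{chromatic symmetric function} \cite{Stanley},
\begin{equation*}
X_G=\sum_\kappa\prod_{v}x_{\kappa(v)},
\end{equation*}
where $\kappa$ runs over the proper colourings of $G$ by positive integers. We call $G$ \emph{$e$-positive} if $X_G$ has nonnegative coefficients in the basis of elementary symmetric functions $e_\lambda$.

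\begin{lemma}\label{lem:wolfgang}\cite[Proposition 1.3.3]{Wolfgang}
A connected $e$-positive graph has a connected partition of every type.
\end{lemma}

Much of the work on $e$-positive trees has been aimed at the following conjecture of Dahlberg, She, and van Willigenburg.

\begin{conjecture}\label{conj:four}\cite[Conjecture 6.1]{DSW}
Every $e$-positive tree has maximum degree at most $3$.
\end{conjecture}

Using Lemma \ref{lem:wolfgang}, they excluded degrees of at least $\log_2n+1$, and Zheng \cite{Zheng} excluded degrees of at least $6$. Tom went further.

\begin{theorem}\cite{Tom}
An $e$-positive tree has maximum degree at most $4$, and each of its vertices of degree $4$ is adjacent to a leaf. A tree with exactly four leaves and a vertex of degree $4$ is not $e$-positive.
\end{theorem}

The first statement also follows from Lemma \ref{lem:wolfgang} and a theorem of Barth and Fournier \cite{BF}. Lemma \ref{lem:wolfgang} cannot finish the problem, because infinitely many trees with a vertex of degree $4$ have no missing type \cite{Tom}. Li \cite{Li} found inequalities that exclude some further families, and verified Conjecture \ref{conj:four} for $n\leq21$. Our main result treats trees with any number of leaves.

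\begin{theorem}\label{thm:main}
An $e$-positive tree with $L$ leaves and a vertex of degree at least $4$ has at most $\exp(L^{O(L)})$ vertices, where the implied constant is absolute.
\end{theorem}

In particular, Conjecture \ref{conj:four} holds for all but finitely many subdivisions of any given tree. We do not prove the whole conjecture, since Theorem \ref{thm:main} leaves a finite set of trees for each $L\geq5$.

We then turn to the problem of finding a missing type in an arbitrary graph. The types used in \cite{Tom} can be taken to have at most two different parts, and polynomially many types are known to suffice for spiders with three legs \cite{BBP}, for split graphs \cite{BKW}, and for several other classes \cite{BL}. Barth and Fournier \cite{BF} observed that recognizing graphs with no missing type is in $\Pi_2^p$, and conjectured that it is in $\mathsf{NP}$; see \cite{BL}. To our knowledge, the problem was not even known to be $\mathsf{NP}$-hard. We show that sets of missing types are as complicated as arbitrary sets of partitions.

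\begin{theorem}\label{thm:universal}
Let $\mathcal M$ be any set of partitions of an integer $k\geq1$. There are integers $\ell,m>k$ and a connected graph $G$ with $\ell m-k$ vertices whose missing types are exactly
\begin{equation*}
\overline\nu=(m-\nu_\ell,\ldots,m-\nu_1)\quad\text{for }\nu\in\mathcal M,
\end{equation*}
where $\nu$ is padded with zeros. Given a nondeterministic Boolean circuit that accepts exactly the partitions of $k$ outside $\mathcal M$, we can construct $G$ in time polynomial in $k$ and the size of the circuit.
\end{theorem}

This determines the complexity of the problem. It also shows, unconditionally, that no polynomial list of types suffices for all graphs.

\begin{theorem}\label{thm:complete}
Deciding whether a graph has a connected partition of every type is $\Pi_2^p$-complete. Moreover, there is $\delta>0$ such that for infinitely many $n$, at least $\exp(n^\delta)$ partitions of $n$ occur as the only missing type of some graph.
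\end{theorem}

\section{Background}\label{section:background}

Our graphs are simple, and $n$ denotes the number of vertices. A set of vertices is \emph{connected} if it induces a connected subgraph. We call the sets in a connected partition its \emph{blocks}. Apart from Lemma \ref{lem:wolfgang}, we will use $e$-positivity only in the following way.

\begin{lemma}\label{lem:special}
Let $E(t)$ be a power series with nonnegative coefficients and $E(0)=1$, and write $S(t)=tE'(t)/E(t)=\sum_{j\geq1}s_jt^j$. If a tree $T$ is $e$-positive, then
\begin{equation*}
Z(T):=\sum_{\mathcal S}\prod_{B\in\mathcal S}s_{|B|}\geq0,
\end{equation*}
where $\mathcal S$ runs over all connected partitions of $T$.
\end{lemma}

\begin{proof}
Edge subsets of a tree correspond to its connected partitions, so Stanley's power sum expansion \cite[Theorem 2.5]{Stanley} reads $X_T=\sum_{\mathcal S}\prod_{B\in\mathcal S}(-1)^{|B|-1}p_{|B|}$. Apply the algebra homomorphism that sends $e_j$ to the coefficient of $t^j$ in $E(t)$. It is nonnegative on every $e_\lambda$, and by Newton's identities it sends $(-1)^{j-1}p_j$ to $s_j$.
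\end{proof}

A \emph{thread} of a tree is a maximal path whose interior vertices all have degree $2$, and its \emph{length} is its number of edges. A tree with $L\geq2$ leaves has at most $2L-3$ threads, and they partition its edges.

\begin{definition}
Fix a tree $T$ and a positive integer $D$. A thread is \emph{long} if its length exceeds $D$. A \emph{cluster} is a component of the forest that remains after deleting the interior vertices of all long threads. For a cluster $Q$, let $\widehat Q$ be obtained from $Q$ by attaching an infinite ray in place of each long thread that ends in $Q$.

A \emph{cover} of $Q$ is a family of disjoint finite connected subsets of $\widehat Q$, again called blocks, such that each block meets $Q$ and their union contains $Q$. It is a \emph{$c$-cover} if every block has size $c$.
\end{definition}

\begin{example}
The spider with legs of lengths $6m$, $6m-2$, $1$, and $1$ has no missing type \cite{Tom}. For $m\geq2$ and $D=4$, its centre and the two adjacent leaves form a cluster with no $2$-cover. Lemma \ref{lem:wolfgang} does not detect this obstruction, because $n$ is odd and a block of size $3$ can be placed on this cluster.
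\end{example}

\section{Proof of main result}\label{section:main}

We will deduce Theorem \ref{thm:main} from the following local form of Lemma \ref{lem:wolfgang}. Note that $c$ need not divide $n$.

\begin{theorem}\label{thm:local}
There is a positive integer $K$ with the following property. Let $T$ be an $e$-positive tree with $L$ leaves and let $D\geq L$. Suppose that $T$ has a long thread and that every long thread has length greater than $D^{7KL^2}$. Then every cluster has a $c$-cover for every $2\leq c\leq D$.
\end{theorem}

Here is the plan. Given a cluster with no $c$-cover, we choose a series $E(t)$ that gives a small negative weight to the smallest block that can repair this cluster (Lemma \ref{lem:series}). Long threads make the clusters nearly independent (Lemma \ref{lem:path}), so $Z(T)$ is close to a product, and exactly one factor is negative (Lemma \ref{lem:covers}). This proves Theorem \ref{thm:local}. For a vertex of degree at least $4$, it bounds $n$ by a power of the total size of all but the two largest branches. An arithmetic argument (Lemmas \ref{lem:residue} and \ref{lem:growth}) then bounds that size.

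\begin{remark}
Theorem \ref{thm:local} also restricts trees of maximum degree $3$. For instance, attach a leaf to each of two vertices at a fixed even distance on a path. If both ends of the path are far enough away, then we obtain a cluster with no $2$-cover, and the tree is not $e$-positive.
\end{remark}

\begin{notation}\label{not:local}
Let $T$, $L$, $D$, and $c$ be as in Theorem \ref{thm:local}, and suppose for a contradiction that a cluster $Q_0$ has no $c$-cover. Let $U$ be the union of the clusters, so that $|U|\leq2LD\leq2D^2$.

Let $N$ be the least positive multiple of $c$ such that $Q_0$ has a cover with one block of size $N$ and all other blocks of size $c$. We can cover $Q_0$ by a single block that uses fewer than $c$ vertices of a ray, so $N$ exists and $2c\leq N<|U|+c$. Put
\begin{equation*}
\eps=D^{-KL^2},\qquad \Lambda=\eps^{-6},\qquad R=1+D^{-3}.
\end{equation*}
Every long thread has length greater than $\eps^{-7}\geq4\Lambda$, and both $R^{2(N+c)}$ and $R^{c|U|}$ are at most $\exp(3)$. We write $O^*(x)$ for a quantity of absolute value at most $D^{AL}x$, where $A$ is an absolute constant that does not depend on $K$. We take $K$ large compared with the finitely many such constants that occur.
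\end{notation}

We will apply Lemma \ref{lem:special} to the series
\begin{equation}\label{eq:E}
E(t)=\exp\left(\frac{t^c}c+\frac{\eps^4t^{c+1}}{c+1}\right)(1+W(t)),
\end{equation}
where $W(t)=\eps^2t^{N-c}-\eps^3t^N+\eps^4t^{N+c}$. Define $\sigma_j$ and $\tau_j$ by
\begin{equation}\label{eq:S}
S(t)-t^c=\sum_{j\geq1}\sigma_jt^j=(N-c)\eps^2t^{N-c}-N\eps^3t^N+\sum_{j\geq1}\tau_jt^j.
\end{equation}

\begin{lemma}\label{lem:series}
The series $E(t)$ has nonnegative coefficients. On the disc $|t|\leq R^2$, the function $S(t)$ is analytic and $S(t)-t^c=O^*(\eps^2)$. Furthermore, $\sigma_j=O^*(\eps^2R^{-2j})$ and $\tau_j=O^*(\eps^4R^{-2j})$.
\end{lemma}

\begin{proof}
With $y=\eps t^c$, we have $W(t)=\eps^2t^{N-c}(1-y+y^2)$ and
\begin{equation*}
\exp(y)(1-y+y^2)=\sum_{j\geq0}(j-1)^2\frac{y^j}{j!}.
\end{equation*}
Because $\eps\leq1/c$, the series $\exp(t^c/c)W(t)$ has nonnegative coefficients, and therefore so does $E(t)$. On the disc, $W$ and $tW'$ are $O^*(\eps^2)$, so $|W|\leq\frac12$ and
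\begin{equation}\label{eq:Sexact}
S(t)=t^c+\eps^4t^{c+1}+\frac{tW'(t)}{1+W(t)}=t^c+tW'(t)+O^*(\eps^4).
\end{equation}
The bounds on $\sigma_j$ and $\tau_j$ follow from Cauchy's estimate.
\end{proof}

Let $P_d$ be the value of $Z$ on a path with $d$ vertices, with $P_0=1$. Connected partitions of a path correspond to compositions, so $\sum_{d\geq0}P_dt^d=1/(1-S(t))$. The term $\eps^4t^{c+1}$ in \eqref{eq:Sexact} is there to make a long path forget its length modulo $c$.

\begin{lemma}\label{lem:path}
There are real numbers $\rho=1+O^*(\eps^2)$ and $\frac1{2c}\leq\theta\leq1$ such that $\rho^dP_d=O^*(1)$ for all $d\geq0$, and $\rho^dP_d=\theta+O^*(\eps^4)$ for all $d\geq\Lambda$.
\end{lemma}

\begin{proof}
On the circle $|t|=R$ we have $|1-t^c|\geq D^{-3}$. By Lemma \ref{lem:series} and Rouch\'e's theorem, $1-S(t)$ has exactly $c$ zeros inside this circle, and $1/(1-S(t))=O^*(1)$ on it. If $\omega^c=1$ and $|t-\omega|\leq\frac1{2c}$, then $|1-t^c|\geq\frac c2|t-\omega|$. Applying Rouch\'e's theorem on small circles, we see that the zeros are simple and have the form $t_\omega=\omega+O^*(\eps^2)$, one for each $c$th root of unity $\omega$. The zero $\rho=t_1$ is real because it is the only zero near $1$.

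By \eqref{eq:Sexact}, we can write $S(t)=F(t^c)+\eps^4t^{c+1}$, where $F(u)-u=O^*(\eps^2)$ for $|u|\leq R^{2c}$. Hence $F'(u)=1+O^*(\eps^2)$ for $|u|\leq R^c$. The equation $S(t_\omega)=S(\rho)$ now gives
\begin{equation*}
t_\omega^c-\rho^c=\eps^4(\rho^{c+1}-t_\omega^{c+1})(1+O^*(\eps^2))=\eps^4(1-\omega)+O^*(\eps^6).
\end{equation*}
For $\omega\neq1$, the real part of $1-\omega$ is at least $8/c^2$. Thus $|t_\omega|^c\geq\rho^c+\eps^4/c^2$, which implies that $R>|t_\omega|\geq\rho(1+\eps^5)$. The residue theorem gives
\begin{equation*}
P_d=\sum_\omega\frac{t_\omega^{-d}}{t_\omega S'(t_\omega)}+O^*(R^{-d}),
\end{equation*}
and each denominator is $c+O^*(\eps^2)$. With $\theta=1/(\rho S'(\rho))$, we obtain
\begin{equation*}
\rho^dP_d=\theta+O^*((1+\eps^5)^{-d}).
\end{equation*}
Both claims follow, because $(1+\eps^5)^{-\Lambda}\leq2^{-1/\eps}\leq\eps^4$.
\end{proof}

A \emph{cover of $U$} is a family of disjoint connected subsets of $T$, each meeting $U$, whose union contains $U$. For a cover $\gamma$ of $U$ or of a cluster, and for a cluster $Q$, put
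\begin{equation*}
w(\gamma)=\prod_{B\in\gamma}s_{|B|}\rho^{|B|}\qquad\text{and}\qquad\phi(Q)=\sum_{\gamma\text{ a cover of }Q}w(\gamma).
\end{equation*}

\begin{lemma}\label{lem:covers}
The following hold.
\begin{enumerate}
\item The sum of $|w(\gamma)|$ over all covers of $U$, or over all covers of one cluster, is $O^*(1)$. The covers with a block of size greater than $\Lambda$ contribute $O^*(\eps^4)$ to this sum.
\item We have $\phi(Q_0)\leq-\eps^3$, and $\phi(Q)\geq\frac12$ for every other cluster $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $s_c=1+\sigma_c$, and $s_j=\sigma_j$ for $j\neq c$. Expanding $w(\gamma)$ accordingly, we obtain a sum over covers in which some blocks are \emph{marked}. An unmarked block has size $c$ and weight $\rho^c$, and a marked block of size $j$ has weight $\sigma_j\rho^j$.

Each of $T$ and $\widehat Q$ is a union of at most $L$ paths or rays starting from any given vertex, and a connected set containing that vertex meets each of them in an initial segment. So there are at most $|U|j^L$ possible blocks of size $j$.

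Now fix the marked blocks. The union of the unmarked blocks is determined by how far it extends into each ray, or into each end of each long thread, which leaves at most $c^{4L}$ possibilities. This union determines the unmarked blocks. Indeed, when a tree is partitioned into connected sets of size $c$, an edge joins two different blocks exactly when deleting it leaves two components of order divisible by $c$. The product of the weights of the unmarked blocks is at most $R^{c|U|}\leq\exp(3)$.

It follows that the terms with exactly $i$ marked blocks have total absolute value at most $\exp(3)c^{4L}\eta^i$, where
\begin{equation*}
\eta=|U|\sum_{j\geq1}j^L|\sigma_j|R^j.
\end{equation*}
Because $\sum_jj^{L+1}R^{-j}\leq(L+1)!(1-R^{-1})^{-L-2}=O^*(1)$, Lemma \ref{lem:series} gives $\eta=O^*(\eps^2)$, and the terms with $j>\Lambda$ contribute $O^*(\eps^2/\Lambda)$ to $\eta$. A block of size greater than $\Lambda$ must be marked, so Part (1) follows.

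For Part (2), write $n=qc+r$ with $0\leq r<c$. By Lemma \ref{lem:wolfgang}, $T$ has a connected partition of type $(c+r,c,\ldots,c)$. Its first block meets at most one cluster, and every cluster that it does not meet inherits a $c$-cover. Hence every cluster $Q\neq Q_0$ has a $c$-cover. With no block marked, each $c$-cover contributes $1+O^*(\eps^2)$ to $\phi(Q)$. All terms with a marked block contribute $O^*(\eps^2)$ in total, so $\phi(Q)\geq\frac12$.

Every term of $\phi(Q_0)$ has a marked block, and those with at least two contribute $O^*(\eps^4)$. In the terms with exactly one, split $\sigma_j$ into the three summands in \eqref{eq:S}. The first contributes nothing, by the minimality of $N$. The second contributes $-N\eps^3(1+O^*(\eps^2))$ for each cover with block sizes $N,c,\ldots,c$, and there is at least one such cover. The third contributes $O^*(\eps^4)$, by the estimate above with $\tau_j$ in place of $\sigma_j$. Since $N\geq4$, we have $\phi(Q_0)\leq-\eps^3$.
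\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $h$ be the number of long threads, so that there are $h+1\leq2L$ clusters. Group the connected partitions of $T$ according to the family $\gamma$ of blocks that meet $U$. The vertices of the $i$th long thread that $\gamma$ does not use form a path, say with $d_i\geq0$ vertices. Therefore
\begin{equation*}
\rho^nZ(T)=\sum_{\gamma\text{ a cover of }U}w(\gamma)\prod_{i=1}^h\rho^{d_i}P_{d_i}.
\end{equation*}
By Lemmas \ref{lem:path} and \ref{lem:covers}, the covers with a block of size greater than $\Lambda$ contribute at most $D^{O(L^2)}\eps^4$ in absolute value. Long threads have length greater than $4\Lambda$, so the other covers of $U$ correspond exactly to independent choices of a cover of each cluster by blocks of size at most $\Lambda$. For these covers every $d_i$ is at least $\Lambda$. Their contribution is therefore
\begin{equation*}
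\theta^h\prod_Q\left(\phi(Q)+O^*(\eps^4)\right)+O^*(\eps^4).
\end{equation*}
One factor in this product is at most $-\eps^3/2$ and the others are at least $\frac14$. We conclude that
\begin{equation*}
\rho^nZ(T)\leq-(8c)^{-2L}\eps^3+D^{O(L^2)}\eps^4,
\end{equation*}
which is negative when $K$ is large. This contradicts Lemmas \ref{lem:special} and \ref{lem:series}.
\end{proof}

For the arithmetic part of the proof, we use the notation of \cite{Tom}.

\begin{notation}\label{not:cut}
Let $T$ be a tree with no missing type and with a vertex $v$ of degree at least $4$. Let the components of $T\setminus v$ be $A,B,C_1,C_2,\ldots$, of orders $a\geq b\geq c_1\geq c_2\geq\cdots$. Put $c=c_1+c_2+\cdots$, so that $c>c_1$ and $n=a+b+c+1$.
\end{notation}

Tom \cite[Theorem 3.2, Parts (1)--(3)]{Tom} proved that some type is missing whenever $c>c_1$ and $b\leq c^2/2$. Thus
\begin{equation}\label{eq:tom}
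a\geq b>c^2/2\qquad\text{and}\qquad n>c^2.
\end{equation}

\begin{lemma}\label{lem:residue}
Let $a$, $b$, and $c$ be as in Notation \ref{not:cut}. If $c+2\leq m\leq2c$, then $a$ or $b$ leaves a remainder less than $m-c$ when divided by $m$.
\end{lemma}

\begin{proof}
Suppose that $a=\alpha m+a_0$ and $b=\beta m+b_0$ with $m-c\leq a_0,b_0<m$. Put $\ell=\alpha+\beta+2$ and
\begin{equation*}
d=\ell m-n=2m-a_0-b_0-c-1.
\end{equation*}
Then $d<c$, $a_0+d<m$, and $b_0+d<m$. Let $\lambda\vdash n$ have $\ell$ parts that differ by at most $1$. If $d\leq0$, then all parts are at least $m$. If $d>0$, then $\ell>n/m>c/2$ by \eqref{eq:tom}, so $d<2\ell$ and all parts lie between $m-2$ and $m$.

In both cases, all parts exceed $c_1$, and any $j$ parts have sum at least $jm-\max(d,0)$. So in a connected partition of type $\lambda$, no block lies inside any $C_i$, at most $\alpha$ blocks lie inside $A$, and at most $\beta$ lie inside $B$. With the block containing $v$, this gives at most $\ell-1$ blocks, a contradiction.
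\end{proof}

Next we use divided differences, a standard tool for studying integer points near a curve \cite{HS}. For distinct integers $m_0,\ldots,m_d$, the number
\begin{equation*}
f[m_0,\ldots,m_d]=\sum_{i=0}^d\frac{f(m_i)}{\prod_{j\neq i}(m_i-m_j)}
\end{equation*}
is the coefficient of $t^d$ in the polynomial of degree at most $d$ that agrees with $f$ at these points. If every $f(m_i)$ is an integer and the points differ by at most $\Delta$, then this number is either zero or at least $\Delta^{-d^2}$ in absolute value, because its denominator divides $\prod_{i<j}(m_j-m_i)$.

\begin{lemma}\label{lem:growth}
Let $c$ and $n$ be as in Notation \ref{not:cut}. If $n\leq c^C$ for an integer $C\geq2$, then $\log c=O(C^5)$.
\end{lemma}

\begin{proof}
Put $g=(3C)^{C^2+2}$ and $H=Cg+1$. It is enough to derive a contradiction from $c>(2H)^{C^2+2}$. Apply Lemma \ref{lem:residue} to $m=c+2,\ldots,c+2H+1$. We obtain $x\in\{a,b\}$ and $H$ of these moduli, say $m_0<\cdots<m_{Cg}$, such that $x$ leaves a remainder of at most $2H$ modulo each one.

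At these points, $\lfloor x/m\rfloor$ differs from $x/m$ by at most $2H/c$. The divided difference of $x/m$ at any $C+1$ of them is $\pm x$ divided by their product, so its absolute value is at most $1/c$. The corresponding divided difference of $\lfloor x/m\rfloor$ has absolute value at most $(1+2H(C+1))/c<(2H)^{-C^2}$, so it vanishes. Hence there is a polynomial $p$ of degree less than $C$ with $p(m_i)=\lfloor x/m_i\rfloor$ for all $i$. The polynomial $f(t)=x-tp(t)$ has degree $d\leq C$, and it satisfies $f(0)=x$ and $f(m_i)\in\{0,1,\ldots,2H\}$.

Suppose that $d\geq2$. Since $m_{Cg}-m_0\leq3Cg$, some $C+1$ consecutive points $m_i$ differ by at most $3C$. So the leading coefficient of $f$ has absolute value at least $(3C)^{-C^2}$. It also equals $f[m_0,m_g,\ldots,m_{dg}]$, whose absolute value is at most
\begin{equation*}
\frac{2H(C+1)}{g^2}<\frac{(3C)^2}g=(3C)^{-C^2}.
\end{equation*}
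Therefore $d\leq1$. The slope of $f$ is then at most $2H$ in absolute value, so $x=f(0)\leq2H+4Hc<c^2/2$. This contradicts \eqref{eq:tom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be an $e$-positive tree with $L$ leaves and a vertex $v$ of degree at least $4$. By Lemma \ref{lem:wolfgang}, we may use Notation \ref{not:cut}. Put $M=7KL^2$ and $D_i=c^{LM^i}$. There are fewer than $2L$ threads, so for some $0\leq i<2L$, no thread has length in $(D_i,D_{i+1}]$. Take $D=D_i$, which is at least $\max(c,L)$.

The cluster of $v$ contains every $C_j$. A connected set of size $c$ that meets $C_j$ must contain $v$, because $c_j<c$. In a $c$-cover of this cluster, the block of $v$ would therefore contain every $C_j$ and have at least $c+1$ vertices. So there is no $c$-cover, and Theorem \ref{thm:local} shows that $T$ has no long thread. Thus
\begin{equation*}
n\leq2LD_i\leq D_{2L}=c^C,\quad\text{where }C=LM^{2L}=L^{O(L)}.
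\end{equation*}
By Lemma \ref{lem:growth}, we have $\log n\leq C\log c=O(C^6)=L^{O(L)}$.
\end{proof}

\section{Prescribing the missing types}\label{section:universal}

This section is independent of Section \ref{section:main}. We first convert connected partitions into a packing problem (Lemma \ref{lem:join}). We then encode $\mathcal M$ in a graph $\Gamma$ that handles parts close to $m$ (Lemma \ref{lem:gadget}), and add paths that absorb all smaller parts (Lemma \ref{lem:small}).

A list of positive integers, called \emph{items}, \emph{packs} in a graph $H$ if $H$ has disjoint connected sets of these sizes. A connected set has connected subsets of all smaller sizes, so decreasing or deleting items preserves this property.

\begin{lemma}\label{lem:join}
Let $G$ be obtained from $H$ by adding $s\geq1$ vertices, each adjacent to all other vertices. Then $G$ has a connected partition of type $\lambda$ if and only if $(\lambda_{s+1},\lambda_{s+2},\ldots)$ packs in $H$.
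\end{lemma}

\begin{proof}
In a connected partition, all but at most $s$ blocks lie in $H$, and the $i$th largest of these has size at least $\lambda_{s+i}$. Conversely, given a packing, give each of the remaining blocks one of the new vertices and complete it with arbitrary unused vertices.
\end{proof}

Fix $k$ and $\mathcal M$. Call $z\in\{0,\ldots,k\}^{k+1}$ \emph{admissible} if its sum exceeds $k$, or if it is a partition of $k$ outside $\mathcal M$, padded with zeros. Choose a formula $\Phi$ in conjunctive normal form with variables $y_{ij}$, where $1\leq i\leq k+1$ and $j\in\{0,\ldots,k,*\}$, and with auxiliary variables. We require that an assignment of the $y_{ij}$ extends to a satisfying assignment exactly when its set of true variables is
\begin{equation}\label{eq:modes}
\{y_{i,z_i}:1\leq i\leq k+1\}\text{ for an admissible }z,\quad\text{or}\quad\{y_{i*}:2\leq i\leq k+1\}.
\end{equation}
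From a circuit as in Theorem \ref{thm:universal}, we obtain such a formula in polynomial time by building a circuit for \eqref{eq:modes} and introducing a variable for each gate.

Introduce \emph{outputs} $o_1,\ldots,o_{k+1}$, and regard $y_{ij}$ as having one extra positive occurrence, located in $o_i$. Following Tovey \cite{Tovey}, replace each variable with $q$ occurrences by copies $x_1,\ldots,x_q$, one for each occurrence, and force them to be equal by adding the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $q$. Every variable now has two \emph{light} occurrences of one sign and one \emph{heavy} occurrence of the other sign. Occurrences in outputs are light.

The next construction adapts the reduction used for graph balancing in \cite{EKS}. Form a bipartite graph with a \emph{root} for each variable, clause, and output, and a \emph{token} for each occurrence. Join each token to its variable and to the clause or output where it occurs.

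\begin{notation}\label{not:universal}
Let this bipartite graph have $h$ vertices, of which $t$ are roots. Note that $h>k^2$. Put $r=500h$, let $I\geq0$ be the least integer with $4^{I+2}\geq(k+1)r(I+6)$, and put
\begin{gather*}
u=4^I,\qquad m=16u,\qquad\beta=m-k-1,\\
s=r(I+4),\qquad\ell=s+t,\qquad n=\ell m-k.
\end{gather*}
All of these numbers are bounded by a polynomial in $h$. We have $u>k$ and $m\geq(k+1)(\ell+r+1)$, so
\begin{equation}\label{eq:beta}
ym\leq(y+1)\beta\quad\text{for all real }0\leq y\leq\ell+r.
\end{equation}
\end{notation}

Assign weights to the roots and tokens as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
variable&clause&output&heavy token&light token\\\hline
$10u$&$14u$&$12u$&$8u$&$4u$
\end{tabular}
\end{center}
As an exception, the token of $y_{ij}$ in $o_i$ has weight $4u-j$ if $j\neq*$, and $5u$ if $j=*$. Let $\Gamma$ be obtained by extending each vertex of weight $w$ to a pendant path with $w$ vertices, including the original one. These $h$ paths partition the vertices of $\Gamma$.

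\begin{lemma}\label{lem:gadget}
The following hold.
\begin{enumerate}
\item Any list of fewer than $t$ items, each at most $17u$, packs in $\Gamma$.
\item A list of $t$ items, each between $m-k$ and $17u$, packs in $\Gamma$ if and only if, for some admissible $z$, there are $k+1$ of the items that are at most $m-z_1,\ldots,m-z_{k+1}$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a satisfying assignment, give each token to its variable if the occurrence is false, and to its clause or output otherwise. Let every pendant path go with its root or token. This divides $\Gamma$ into $t$ connected sets. A variable receives at least $18u-k\geq17u$ vertices, and a clause receives at least $18u$. The output $o_i$ receives $m-j$ vertices if $y_{ij}$ is true with $j\neq*$, and $17u$ if $y_{i*}$ is true. The two kinds of assignment in \eqref{eq:modes} give the ``if'' direction of Part (2) and Part (1), respectively.

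Now suppose that $t$ items of size at least $m-k>15u$ are packed. A connected set with no root has at most $14u$ vertices, so each of the $t$ sets contains exactly one root. Such a set lies within the paths of its root and of the adjacent tokens that it contains. By the choice of weights, the set of a variable contains its heavy token or both of its light tokens. We can therefore choose truth values so that every false occurrence has its token in the set of its variable.

The set of a clause or output must contain a token, and this token is a true occurrence. Hence all clauses are satisfied and some $y_{1j}$ is true. By \eqref{eq:modes}, the assignment comes from an admissible $z$. The only token in the set of $o_i$ is that of $y_{i,z_i}$, so this set has at most $m-z_i$ vertices.
\end{proof}

We now form a graph $H$ with $n-s$ vertices by adding to $\Gamma$ some disjoint paths, called \emph{bins}. For each $0\leq i\leq I$, add $r$ bins with $\beta-4^i$ vertices. Divide the remaining vertices into \emph{standard} bins with $\beta$ vertices and at most one smaller bin. Because $|\Gamma|\leq hm$ and $k+s\leq m$, we have
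\begin{equation*}
n-s-|\Gamma|\geq(s-h)m\geq r(I+3)m.
\end{equation*}
So this is possible, and there are at least $2r$ standard bins. Since $\sum_{i=0}^I4^i<m/12$, the number of bins is at most $(\ell+\frac r{12})\frac m\beta+1$, which is at most $\ell+\frac r{12}+2$ by \eqref{eq:beta}. Thus $H$ is partitioned into at most
\begin{equation}\label{eq:paths}
s+2h+2+\frac r{12}\leq s+\frac{3r}{32}-1
\end{equation}
paths. Let $G$ be obtained from $H$ as in Lemma \ref{lem:join}.

\begin{lemma}\label{lem:small}
If $\lambda\vdash n$ has at most $s$ parts greater than $\beta$, then $G$ has a connected partition of type $\lambda$.
\end{lemma}

\begin{proof}
We must pack the items $\lambda_{s+1},\lambda_{s+2},\ldots$ in $H$. This is immediate if there are none or if all equal $1$, so let $x=\lambda_{s+1}$ satisfy $2\leq x\leq\beta$. The items have sum at most $n-sx=|H|-s(x-1)$.

We place items consecutively along the paths counted in \eqref{eq:paths}. The \emph{room} of a path is its number of unused vertices. We first fill some bins so that their total room is at least $3rx/32$ less than $x-1$ times their number, unless we finish packing along the way.

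\begin{case}
Suppose that $x>2m/3$. Fill $r$ standard bins with items in decreasing order, moving to the next bin when the next item does not fit. The room left in a bin is less than an item already in it, so the bin is more than half full. Its room is at most $\frac m2-1\leq(x-1)-\frac x4$, as required.
\end{case}

\begin{case}
Suppose that $x\leq2m/3$. Let $d$ be the largest power of $4$ with $d\leq\min(x/2,u)$. Then $d>x/8$ or $d=m/16$, so $d\geq3x/32$. Replace the items $\mu_1\geq\mu_2\geq\cdots$ by $\mu_1,\mu_1,\mu_3,\mu_3,\ldots$, a form of the rounding in \cite{FL}. It suffices to pack the new list, and the sum has increased by at most $x$.

Do the following $r$ times. Take an empty standard bin and an empty bin with $\beta-d$ vertices. Place pairs of equal items, one in each bin, until the next size $y$ exceeds the room $w$ in the shorter bin. If $y>w+d$, then the total room is $2w+d\leq2(x-1)-d$. Otherwise, put one copy of $y$ in the standard bin and set the other aside. The total room is then at most $(x-1)+(d-1)\leq2(x-1)-d$. So we save at least $rd$ in all, as required. If the pairs run out, we finish by putting the at most $r$ items set aside into separate unused standard bins.
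\end{case}

Now place each remaining item in any path with enough room. If some item does not fit, then every path has room at most $x-1$. By \eqref{eq:paths}, the total room is then at most
\begin{equation*}
\left(s+\frac{3r}{32}-1\right)(x-1)-\frac{3rx}{32}\leq s(x-1)-x.
\end{equation*}
So the items already placed have sum at least $|H|-s(x-1)+x$. This is at least the sum of all the items, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The construction of $G$ takes polynomial time, so it remains to find the missing types. Let $\lambda\vdash n$, and call a part \emph{large} if it exceeds $\beta$. By Lemma \ref{lem:small}, we may assume that there are more than $s$ large parts. By \eqref{eq:beta}, there are at most $\ell$ large parts, and the other parts have sum at most $n-(s+1)\beta\leq tm\leq r\beta/2$. These other parts pack in $r$ standard bins, filled as in Case 1.

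A large part fits in no bin. By Lemma \ref{lem:join}, the type $\lambda$ therefore occurs if and only if the large parts after the first $s$ pack in $\Gamma$. Each of them is at most $n/s\leq17u$. By Part (1) of Lemma \ref{lem:gadget}, we may assume that there are exactly $t$ of them.

Put $\nu_i=m-\lambda_{\ell+1-i}$ for $1\leq i\leq\ell$. Then $k\geq\nu_1\geq\cdots\geq\nu_\ell$ and $\sum_i\nu_i\geq k$, with equality exactly when all parts of $\lambda$ are large. We have $\nu_{k+1}\geq0$, since otherwise $\sum_i\nu_i\leq k^2-(\ell-k)<k$. If $\nu_1+\cdots+\nu_{k+1}>k$, then $(\nu_1,\ldots,\nu_{k+1})$ is admissible, and $\lambda$ occurs by Part (2) of Lemma \ref{lem:gadget}.

Otherwise $\nu_{k+1}=0$, and the inequality $\sum_i\nu_i\geq k$ forces $\nu$ to be a partition of $k$ padded with zeros. Thus $\lambda=\overline\nu$. Every admissible vector has sum at least $k$, so a vector $z$ as in Part (2) of Lemma \ref{lem:gadget} must have the same nonzero entries as $\nu$. Such an admissible vector exists if and only if $\nu\notin\mathcal M$.
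\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
The problem asks whether for every type there exists a connected partition, so it is in $\Pi_2^p$. Deciding the truth of $\forall\xi\,\exists\eta\,\psi(\xi,\eta)$, where $\psi$ is a Boolean formula, is $\Pi_2^p$-complete \cite{Stockmeyer}. Suppose that $\xi$ has $q\geq1$ bits and put $k=2+3+\cdots+(q+1)$. For $\nu\vdash k$, let the $i$th bit of $\xi(\nu)$ record whether $i+1$ is a part of $\nu$. Every $\xi\in\{0,1\}^q$ arises in this way, because we can add parts equal to $1$. Apply Theorem \ref{thm:universal} to
\begin{equation*}
\mathcal M=\{\nu\vdash k:\ \psi(\xi(\nu),\eta)\text{ is false for every }\eta\}.
\end{equation*}
The complement of $\mathcal M$ is accepted by a nondeterministic circuit that we can construct in polynomial time, and $G$ has no missing type if and only if the sentence is true.

For the second statement, apply Theorem \ref{thm:universal} to $\mathcal M=\{\nu\}$ for each $\nu\vdash k$. There are at least $2^q$ such $\nu$, and in each case $\ell,m\leq q^{O(1)}$. So at least $2^q/q^{O(1)}$ of them give the same pair $(\ell,m)$. The corresponding types $\overline\nu$ are distinct partitions of the same integer $n$, where $q\leq n\leq q^{O(1)}$, and each is the only missing type of its graph. Letting $q\to\infty$ gives the result.
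\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP} D. Barth, O. Baudon, and J. Puech, Decomposable trees: a polynomial algorithm for tripodes, \emph{Discrete Appl. Math.} 119 (2002), 205--216.

\bibitem{BF} D. Barth and H. Fournier, A degree bound on decomposable trees, \emph{Discrete Math.} 306 (2006), 469--477.

\bibitem{BL} J. Bensmail and B. Li, More aspects of arbitrarily partitionable graphs, \emph{Discuss. Math. Graph Theory} 42 (2022), 1237--1261.

\bibitem{BKW} H. Broersma, D. Kratsch, and G. J. Woeginger, Fully decomposable split graphs, \emph{European J. Combin.} 34 (2013), 567--575.

\bibitem{DSW} S. Dahlberg, A. She, and S. van Willigenburg, Schur and $e$-positivity of trees and cut vertices, \emph{Electron. J. Combin.} 27 (2020), P1.2.

\bibitem{DF} M. E. Dyer and A. M. Frieze, On the complexity of partitioning graphs into connected subgraphs, \emph{Discrete Appl. Math.} 10 (1985), 139--153.

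\bibitem{EKS} T. Ebenlendr, M. Kr\v{c}\'al, and J. Sgall, Graph balancing: a special case of scheduling unrelated parallel machines, \emph{Algorithmica} 68 (2014), 62--80.

\bibitem{FL} W. Fernandez de la Vega and G. S. Lueker, Bin packing can be solved within $1+\eps$ in linear time, \emph{Combinatorica} 1 (1981), 349--355.

\bibitem{HS} M. N. Huxley and P. Sargos, Points entiers au voisinage d'une courbe plane de classe $C^n$, \emph{Acta Arith.} 69 (1995), 359--366.

\bibitem{Li} E. Y. H. Li, A quantitative way to $e$-positivity of trees, arXiv:2503.09484.

\bibitem{Stanley} R. P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{Stockmeyer} L. J. Stockmeyer, The polynomial-time hierarchy, \emph{Theoret. Comput. Sci.} 3 (1976), 1--22.

\bibitem{Tom} F. Tom, Graphs missing a connected partition, arXiv:2409.12934.

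\bibitem{Tovey} C. A. Tovey, A simplified NP-complete satisfiability problem, \emph{Discrete Appl. Math.} 8 (1984), 85--89.

\bibitem{Wolfgang} H. L. Wolfgang III, \emph{Two interactions between combinatorics and representation theory: monomial immanants and Hochschild cohomology}, Ph.D. thesis, MIT, 1997.

\bibitem{Zheng} K. Zheng, On the $e$-positivity of trees and spiders, \emph{J. Combin. Theory Ser. A} 189 (2022), 105608.

\end{thebibliography}

\end{document}
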